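# A short proof of Gilton's theorem on pcf and the Tukey spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilton proved that if $2^\mu=\mu^+$ for all limit cardinals $\mu$ and there are no Mahlo cardinals, then $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(A)$ for every set $A$ of regular cardinals. We give a direct proof consisting of one count and one diagonalization. It shows that the hypothesis on Mahlo cardinals is unnecessary.

## 1. Definitions and results

We work in ZFC. Throughout, $A$ is a set of infinite regular cardinals and $\prod A$ is ordered pointwise. A family of functions is bounded in $\prod A$ exactly when its values at each coordinate $a\in A$ are bounded in $a$.

- The *Tukey spectrum* $\operatorname{spec}(A)$ is the set of infinite regular $\kappa$ that are Tukey below $\prod A$. This means that there is a sequence $\langle f_\alpha:\alpha<\kappa\rangle$ in $\prod A$ such that $\{f_\alpha:\alpha\in X\}$ is unbounded for every $X\subseteq\kappa$ of size $\kappa$. We call such a sequence a *witness*.
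- $\operatorname{pcf}(A)=\{\operatorname{cf}(\prod A/D): D\text{ is an ultrafilter on }A\}$.
- $\lim(A)=\{\mu>0:\sup(A\cap\mu)=\mu\}$. Its members are uncountable limit cardinals.

**Previous results.** The inclusion $\operatorname{pcf}(A)\subseteq\operatorname{spec}(A)$ is standard. For progressive $A$, meaning $|A|<\min A$, an argument of Gartside and Mamatelashvili [3], as corrected in [4, Theorem 3.2], gives $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(\operatorname{pcf}(A))$. For arbitrary $A$, the main theorem of [4] is the following.

**Theorem (Gilton [4, Theorem 3.5]).**

1. *If $2^\mu=\mu^+$ for all limit cardinals $\mu$ and there are no Mahlo cardinals, then $\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(A)$ for all $A$.*
2. *If $2^\mu=\mu^+$ for all singular $\mu$ and there are no uncountable regular limit cardinals, then $\operatorname{spec}(A)=\operatorname{pcf}(A)$ for all $A$.*

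In particular, it is consistent that $\operatorname{spec}(A)=\operatorname{pcf}(A)$ for all $A$. Limit points of Tukey spectra have since been studied by Benhamou [1] and by Benhamou and Jakob [2], but Gilton's is the only proof of this theorem that I know.

**What is new.** We give a simpler proof of a stronger statement, which assumes nothing about Mahlo cardinals.

**Theorem 1.** *If $2^\mu=\mu^+$ for every $\mu\in\lim(A)$, then*
$$\operatorname{pcf}(A)\subseteq\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(A).$$

Part 1 of Gilton's theorem is a special case. Under the hypotheses of part 2, every member of $\lim(A)$ is singular. So Theorem 1 applies and $\operatorname{spec}(A)\cap\lim(A)=\emptyset$, which gives part 2. The consistency statement follows as in [4], by working in $L$, cut off at its first inaccessible if it has one.

## 2. Proof of Theorem 1

For the first inclusion, take functions representing an increasing cofinal sequence of regular length in $\prod A/D$, a linear order with no maximum. Every subsequence of full length is cofinal modulo $D$, so it has no pointwise bound. The sequence is therefore a witness.

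For the second inclusion, let $\kappa\in\operatorname{spec}(A)\setminus\lim(A)$, with witness $\langle f_\alpha:\alpha<\kappa\rangle$. We show that $\kappa\in\operatorname{pcf}(A)$. Principal ultrafilters give $A\subseteq\operatorname{pcf}(A)$, so assume $\kappa\notin A$.

**Step 1: counting.** If $\kappa$ many of the $f_\alpha$ agreed on $A\cap\kappa$, they would be bounded: at each coordinate $a<\kappa$ they take a single value, and each coordinate $a>\kappa$ is regular. Since $\kappa$ is regular, it follows that $|\prod(A\cap\kappa)|\ge\kappa$.

Let $\mu\le\kappa$ be the least ordinal such that $A\cap[\mu,\kappa)$ is finite. The product of these finitely many cardinals has size less than $\kappa$, so $|\prod(A\cap\mu)|\geq\kappa$. In particular $\mu>0$, and then $\mu\in\lim(A)$ by minimality. Hence $\mu\ne\kappa$, and
$$\mu<\kappa\le\Big|\prod(A\cap\mu)\Big|\le 2^\mu=\mu^+ .$$
Thus $\kappa=\mu^+=|\prod(A\cap\mu)|$.

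**Step 2: diagonalizing.** For $\xi<\mu$ put
$$B_\xi=\{a\in A\cap\mu:\ \xi<\sup(A\cap a)<a\}.$$
These sets decrease with $\xi$. They are nonempty, since $B_\xi$ contains the second element of $A$ above $\xi$. So some ultrafilter $D$ on $A$ contains them all.

Given any functions $g_\xi\in\prod A$ for $\xi<\mu$, define
$$g(a)=\sup\{g_\xi(a)+1:\ \xi<\mu,\ a\in B_\xi\},$$
where $\sup\emptyset=0$. Each $a\in A$ is regular and lies in $B_\xi$ for fewer than $a$ indices $\xi$, so $g\in\prod A$. For every $\xi$ we have $g_\xi<g$ on $B_\xi\in D$. Hence $\operatorname{cf}(\prod A/D)>\mu$.

Since $A\cap\mu\in D$, we also have $|\prod A/D|\le|\prod(A\cap\mu)|=\mu^+$. Therefore $\operatorname{cf}(\prod A/D)=\mu^+=\kappa$. ∎

## 3. Comparison with the original proof

The proof in [4] is a transfinite induction on the order type of $A$. If $A$ has a maximum, it uses the union formulas for spec and pcf. Otherwise it distinguishes three cases, according to how $\kappa$ compares with $\sup A$. The case $\kappa<\sup A$ uses a lemma on restricting witnesses. The case $\kappa>\sup A$ splits again, according to whether $\sup A$ is singular or regular. In the regular case, the absence of Mahlo cardinals supplies a club disjoint from $A$, and a further lemma diagonalizes along the intervals of that club.

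The pigeonhole observation, the bound $2^\mu$ and the use of a diagonal supremum all occur there [4, Lemmas 3.3 and 3.4, Theorem 3.5]. The form of Step 2 also follows the classical argument that regular ultrafilters give ultrapowers of large cofinality. The simplification comes from two choices.

- **The choice of $\mu$.** Step 1 identifies at once the only limit point of $A$ that matters. This removes the induction and its cases, the union formulas, and the restriction of witnesses.
- **The choice of $D$.** Gilton takes an arbitrary ultrafilter containing the tails of $A$. We take one concentrating on the points $a$ with $\sup(A\cap a)<a$. This removes the club, the distinction between singular and regular $\mu$, and the hypothesis on Mahlo cardinals.

An arbitrary ultrafilter containing the tails would not suffice for Theorem 1. If $D$ is a normal measure on $\mu$, restricted to the set $A$ of regular cardinals below $\mu$, then every member of $\prod A$ is constant modulo $D$. In that case $\operatorname{cf}(\prod A/D)=\mu$.

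## 4. The term $\lim(A)$ cannot be dropped

This section is not needed for Theorem 1. It shows that the theorem is sharp, using the set that Cummings suggested for separating spec from pcf (see [4, §4]). I make no priority claim for this example, as I have not compared it with the full text of [2].

Recall that a *$\kappa$-Suslin tree* is a tree of height $\kappa$ with no chain or antichain of size $\kappa$.

**Proposition 2.** *Suppose $\kappa$ is strongly inaccessible and there is a $\kappa$-Suslin tree $T$. Let $A$ be the set of infinite successor cardinals below $\kappa$. Then $\kappa\in\operatorname{spec}(A)\setminus\operatorname{pcf}(A)$.*

*Proof.* We first check that $\kappa\notin\operatorname{pcf}(A)$, as in [4, Lemma 4.4]. Let $D$ be an ultrafilter on $A$. If $D$ contains a bounded set, then $|\prod A/D|<\kappa$. Otherwise $D$ contains the sets $B_\xi$ defined with $\mu=\kappa$, because these are now tails of $A$. The diagonalization in Step 2 uses no cardinal arithmetic, and gives $\operatorname{cf}(\prod A/D)>\kappa$.

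Next we construct a witness. After deleting the nodes with fewer than $\kappa$ extensions, we may assume that every node of $T$ has extensions on all higher levels. We need two standard properties of $T$.

(i) *For each $t\in T$ and each cardinal $a<\kappa$, there is an antichain of size $a$ above $t$.*

Every node has incomparable extensions, since there is no chain of size $\kappa$. Levels have size less than $\kappa$, so we can choose increasing heights $\delta_i$ for $i\le a$, above that of $t$, such that each node on level $\delta_i$ has at least two extensions on level $\delta_{i+1}$. Fix $u>t$ on level $\delta_a$, and let $u_i\le u$ be on level $\delta_i$. For each $i<a$, choose an extension of $u_i$ on level $\delta_{i+1}$ other than $u_{i+1}$. These nodes form the required antichain.

(ii) *If $X\subseteq T$ has size $\kappa$, there is $t$ such that every $s\ge t$ satisfies $s\le x$ for some $x\in X$.*

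Otherwise the nodes with no extension in $X$ are dense. A maximal antichain $W$ of such nodes is then maximal in $T$. Since $|W|<\kappa$, some $x\in X$ is higher than every member of $W$. Then $x$ extends a member of $W$, a contradiction.

Fix a bijection $t\mapsto a_t$ from $T$ onto $A$. By (i), choose an antichain $\langle s_{t,i}:i<a_t\rangle$ above each $t$. For $x\in T$ define $f_x\in\prod A$ by
$$f_x(a_t)=\begin{cases} i&\text{if } s_{t,i}\le x,\\ 0&\text{if there is no such } i.\end{cases}$$
If $X\subseteq T$ has size $\kappa$ and $t$ is as in (ii), then $\{f_x(a_t):x\in X\}=a_t$. Hence $\langle f_x:x\in T\rangle$, reindexed by $\kappa$, is a witness. ∎

Jensen [5] proved that if $V=L$, there is a $\kappa$-Suslin tree for every uncountable regular $\kappa$ that is not weakly compact. This applies to the least inaccessible. Theorem 1 and Proposition 2 therefore give the following.

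**Corollary 3.** *Assume $V=L$. Then $\operatorname{spec}(A)=\operatorname{pcf}(A)$ for all $A$ if and only if there is no inaccessible cardinal.*
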